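# A short proof of Kupiainen's theorem on the dynamical $\Phi^4_3$ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof, including all stochastic estimates, that the renormalized solutions of the $\Phi^4_3$ equation with a cut-off heat kernel converge almost surely to a limit that does not depend on the cutoff. One telescoping identity bounds the regularized solution. The bound holds on a ball of complex cutoff functions, and the solution is a polynomial in the cutoff function. Cauchy's inequality then gives both convergence and independence of the cutoff.

## 1. Introduction

Let $\Xi$ be space-time white noise on $(0,\infty)\times\mathbb T^3$. A *cutoff* is a smooth function $\chi\ge0$ on $[0,\infty)$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Following Kupiainen [K], we regularize
$$\partial_t\varphi=\Delta\varphi-\varphi^3-r\varphi+\Xi,\qquad \varphi(0)=0,$$
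as
$$\varphi(t)=\int_0^t\Big(1-\chi\big(\tfrac{t-s}{\varepsilon^2}\big)\Big)e^{(t-s)\Delta}\big(-\varphi^3-r_\varepsilon\varphi+\Xi\big)(s)\,ds. \tag{1}$$
Let $X_0(t)=\int_0^te^{(t-s)\Delta}\Xi(s)\,ds$ be the solution of the linear equation.

**Theorem.** *Fix $r\in\mathbb R$. There are deterministic constants $r_\varepsilon=r_\varepsilon(\chi)$, a random time $T>0$ with all negative moments finite, and a random continuous function $u_0$ on $[0,T]\times\mathbb T^3$, such that almost surely the following holds for every cutoff $\chi$.*

1. *For every $\varepsilon>0$, equation (1) has a unique smooth solution $\varphi_\varepsilon$ on $[0,T]\times\mathbb T^3$.*
2. *As $\varepsilon\to0$, we have $\varphi_\varepsilon\to X_0+u_0$ in $C([0,T];H^{-2}(\mathbb T^3))$, and hence in $\mathcal D'([0,T]\times\mathbb T^3)$.*

*The null set, the time $T$ and the limit do not depend on $\chi$. One may take*
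$$r_\varepsilon=r+m_1(\chi)\,\varepsilon^{-1}+m_2\log\varepsilon+m_3(\chi), \tag{2}$$
*with $m_2$ independent of $\chi$.*

This contains Theorem 1 and Remark 2 of [K].

### Previous proofs

Local well-posedness of $\Phi^4_3$ was first proved by Hairer [H] with regularity structures, and then by Catellier and Chouk [CC] with the paracontrolled calculus of [GIP]. Kupiainen [K] solves a fixed point problem for a nonlocal analytic functional at each scale. Duch [D1, D2] developed the renormalization group approach into a general theory based on flow equations for force kernels and their cumulants; see also [DGR]. Ferdinand and Gabriel [FG] give a simplified account of Kupiainen's method for a linear hierarchical model, in which the nonlocal terms are absent.

The simplest previous proof I know is that of Jagannath and Perkowski [JP]. They turn the equation into a classical one by an exponential transformation. They also recover the global existence of [MW], which is not addressed here. Their local theory uses Besov spaces, Schauder estimates and paraproducts, and it quotes the convergence of the stochastic objects from [CC, MWX]. It is stated for mollified noise and for initial data that are regular perturbations of the stationary Gaussian field. It uses the chain rule for $\partial_t-\Delta$, so it does not apply directly to the delay equation (1).

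### What is new

The contribution is the proof, which rests on three simplifications.

* **One identity replaces the solution theory.** We use an explicit effective force that is a pointwise cubic polynomial in the coarse field. Its increment between two scales is identity (9), and a short bootstrap then bounds the solution. We need no contraction argument, paraproduct or reconstruction theorem.
* **No difference estimates are needed.** The usual proofs repeat their deterministic and stochastic estimates for the difference of two regularizations. Here that work is done by polynomial dependence on the cutoff. We never construct a limit of a renormalized product.
* **One count bounds all second-order diagrams.** This includes the extra diagrams caused by the zero initial condition.

The only tools beyond calculus and basic probability are Gaussian bounds for the heat kernel, Wick's formula, and hypercontractivity. The last states that $\|V\|_{L^p}\le C_p\|V\|_{L^2}$ for $p<\infty$ when $V$ lies in the sum of the Wiener chaoses of order at most $5$ [J, Chapter 5].

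Several ingredients are borrowed. Subtracting the linear solution is due to Da Prato and Debussche [DD]. Slicing the heat kernel in time is as in [K], where Cauchy estimates are used in the field variable. The coarse field, the use of an approximate effective force, and the kernel $K$ of Section 4 follow Duch. Our remainder $e_\ell$ is a single-scale form of the controlled expansions in [H, GIP, CC].

## 2. The cutoff as a complex variable

Write $z=(t,x)\in\mathbb M=\mathbb R\times\mathbb T^3$ and $|z|=|t|^{1/2}+|x|$, where $|x|$ is the distance to $0$ in $\mathbb T^3=\mathbb R^3/\mathbb Z^3$. Let $\Gamma$ be the heat kernel on $\mathbb T^3$, extended by zero to $t\le0$. Kernels act by space-time convolution, and $g\,Gh$ means $g\cdot(G*h)$. We write $\langle g,\psi\rangle=\int g\psi$. We regard $\Xi$ as a random distribution on $\mathbb M$ supported in $t\geq0$.

Fix one cutoff $\chi_0$ and the numbers
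$$\kappa=\tfrac1{20},\qquad\gamma=\tfrac1{300},\qquad\sigma=1+4\gamma .$$
Constants implied by $\lesssim$ are deterministic. They are uniform in the scales and in the parameters $\theta,\mu,\tau$ introduced below.

Let $\Theta$ be the space of smooth functions $\theta:(0,\infty)\to\mathbb C$ that vanish near $0$. For any smooth $\theta$ put
$$\|\theta\|_*=\max_{0\le k\le32}\ \sup_{0<t\le5}t^{k+\gamma/2}|\theta^{(k)}(t)|.$$
To $\theta\in\Theta$ associate the kernel $G(z)=\theta(t)\chi_0(t)\Gamma(z)$, which lies in $C_c^\infty(\mathbb M)$. Define
$$X=G\Xi,\qquad S(z)=\int G(z+y)G(y)\,dy,\qquad a=S(0),\qquad b=2\int G(z)S(z)^2\,dz,$$
$$W_0=\mathbf 1_{t>0},\qquad W_1=X,\qquad W_2=X^2-aW_0,\qquad W_3=X^3-3aX.$$

For $\mu\in\mathbb C$ consider the equation $\varphi=X-G\big(\varphi^3+(\mu-3a+9b)\varphi\big)$, with $\varphi=0$ for $t\le0$. In terms of $u=\varphi-X$ it reads
$$u=-Gf,\qquad f=W_3+3W_2u+3W_1u^2+u^3+(\mu+9b)(W_1+u). \tag{3}$$
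For $t\le1$ this is equation (1), if we choose
$$\theta=\theta_\varepsilon:=1-\chi(\cdot/\varepsilon^2),\qquad \mu=r,\qquad r_\varepsilon=r-3a(\theta_\varepsilon)+9b(\theta_\varepsilon). \tag{4}$$
We prove the theorem with this $r_\varepsilon$, and pass to the form (2) in Section 6.

**The regularized equation.** Suppose $\theta=0$ on $(0,\delta]$. Then $Gf$ up to time $t$ depends only on $f$ up to time $t-\delta$. So the Picard iterates of (3), started from $0$, stop changing on $\{t\le k\delta\}$ after $k$ steps. Hence (3) has a unique solution $u=u_{\theta,\mu}$ for all time. It is smooth because $G$ is smooth. The same argument applies to (1) for every $\chi$ and $\varepsilon$, which proves part 1 of the theorem.

Since finitely many iterations suffice, we also obtain:

> **(P)** For each $z$, the value $u_{\theta,\mu}(z)$ is a polynomial on every finite-dimensional complex subspace of $\Theta\times\mathbb C$.

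**Scales.** The letters $\ell,\lambda,L$ denote elements of $\{1,\frac12,\frac14,\dots\}$. Fix a smooth real function $\eta$ supported in $[1,5]$ with $\sum_{j\in\mathbb Z}\eta(4^jt)^2=1$ for $t>0$. Put
$$G_\ell(z)=\eta(t/\ell^2)^2G(z).$$
Then $G=\sum_\ell G_\ell$, and only finitely many terms are nonzero. Write $G_{\le\ell}$ and $G_{>\ell}$ for the partial sums.

Besides $W_1,W_2,W_3$, we need just two more noise fields:
$$A_\ell=9bW_1-3W_2\,G_{\le\ell}W_3,\qquad B_\ell=9bW_0-9W_2\,G_{\le\ell}W_2-6W_1\,G_{\le\ell}W_3. \tag{5}$$

## 3. The deterministic bound

Let $D_\ell=(\ell^2\partial_t,\ell\nabla_x)$, and let $\alpha\in\mathbb N_0^4$ range over multi-indices with $|\alpha|\le16$. Fix $\tau\in[0,1]$. For smooth $h$ and locally bounded $g$ define
$$|h|_\ell=\max_\alpha\sup_{t\le\tau}|D_\ell^\alpha h|,\qquad [h]_\ell=\max_{\alpha\ne0}\sup_{t\le\tau}|D_\ell^\alpha h|,\qquad \|g\|_\ell=\sup_\psi|\langle g,\psi\rangle|.$$
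The last supremum is over $\psi\in C_c^\infty(\{t<\tau\})$ with $\sum_\alpha\|D^\alpha_\ell\psi\|_{L^1}\le1$.

**Lemma 1.** *Let $\|\theta\|_*\le4$ and $\ell\le\lambda$. Then:*

* (a) $|h|_\ell\le|h|_\lambda$, $\ [h]_\ell\le(\ell/\lambda)|h|_\lambda$, *and* $\|g\|_\lambda\le\|g\|_\ell\le\sup_{t\le\tau}|g|$.
* (b) $|hh'|_\ell\lesssim|h|_\ell|h'|_\ell$ *and* $\|hg\|_\ell\lesssim|h|_\ell\|g\|_\ell$.
* (c) $|G_\ell g|_\ell\lesssim\ell^{2-\kappa}\|g\|_\ell$.
* (d) $|G_\ell(hg)-h\,G_\ell g|_\ell\lesssim\ell^{2-\kappa}[h]_\ell\|g\|_\ell$.

*Proof.* Part (a) follows from the definitions, and (b) is the Leibniz rule.

By the Gaussian bounds for $\Gamma$, every $D_\ell$-derivative of $G_\ell$ of order at most $32$ is $O(\ell^{-3-\gamma}e^{-|z|/\ell})$. Its $L^1$ norm is therefore $O(\ell^{2-\gamma})$, and $\gamma\le\kappa$. Testing $g$ against $D_\ell^\alpha G_\ell(z-\cdot)$ gives (c).

For (d), apply $D^\alpha_\ell$ in $z$ to $G_\ell(z-z')(h(z')-h(z))$, and use the result as a test function of $z'$. The factor $h(z')-h(z)$, and each of its $D_\ell$-derivatives that occurs, is $O\big([h]_\ell(1+|z-z'|/\ell)^2\big)$. The exponential decay absorbs this growth. ∎

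**Proposition 2.** *There is a deterministic scale $L_0$ with the following property. Let $\|\theta\|_*\le4$, $|\mu-r|\le2$ and $L\le L_0$. Suppose that, with $\tau=1$ and for all $\ell\le L$,*
$$\|W_n\|_\ell\le\ell^{-n/2-\kappa}\ \ (n=1,2,3),\qquad\|A_\ell\|_\ell\le\ell^{-1/2-\kappa},\qquad\|B_\ell\|_\ell\le\ell^{-\kappa}. \tag{6}$$
*Then $|u_{\theta,\mu}|\le1$ on $[0,L^2]\times\mathbb T^3$.*

*Proof.* Define the coarse field, its increment, and a remainder by
$$u_\ell=-G_{>\ell}f,\qquad d_\ell=u_{\ell/2}-u_\ell=-G_\ell f,\qquad e_\ell=d_\ell+G_\ell W_3+3u_\ell\,G_\ell W_2.$$
The functions $e_\ell$ are smooth and vanish for $t\le0$. Only finitely many of them are nonzero. Thus
$$M(\tau)=\max_{\ell\le L}\ell^{-5/4}|e_\ell|_\ell$$
is continuous in $\tau$, and $M(0)=0$.

Assume that $\tau\le L^2$ and $M(\tau)\le1$. We will show that $|u|\le1$ for $t\le\tau$ and that $M(\tau)\le\frac12$. By continuity, this proves the proposition. Note that (6) also holds for this $\tau$, because the norms increase with $\tau$.

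*Step 1: the coarse field.* By (6) and Lemma 1(c),
$$|G_\ell W_3|_\ell\lesssim\ell^{1/2-2\kappa},\qquad |G_\ell W_2|_\ell\lesssim\ell^{1-2\kappa}.$$
So at any scale $\ell\le L$ where $|u_\ell|_\ell\le1$, the definition of $e_\ell$ gives
$$|d_\ell+G_\ell W_3|_\ell\lesssim\ell^{1-2\kappa},\qquad|d_\ell|_\ell\lesssim\ell^{1/2-2\kappa}. \tag{7}$$
The kernel $G_{>L}$ is supported in $t\ge4L^2$. Hence on $\{t\le\tau\}$ we have $u_L=0$ and $u_\ell=\sum_{\ell<\lambda\le L}d_\lambda$. If (7) holds at all scales in $(\ell,L]$, Lemma 1(a) yields
$$|u_\ell|_\ell\lesssim L^{1/2-2\kappa},\qquad[u_\ell]_\ell\lesssim\sum_{\lambda>\ell}\frac\ell\lambda\,\lambda^{1/2-2\kappa}\lesssim\ell^{1/2-2\kappa}. \tag{8}$$
For small $L_0$ the first bound gives $|u_\ell|_\ell\le1$. By induction downward from $L$, this bound, (7) and (8) hold for all $\ell\le L$. Since $u_\ell=u$ for small $\ell$, we get $|u|\le1$ for $t\le\tau$.

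*Step 2: telescoping.* Define the effective force
$$F_\ell=W_3+3W_2u_\ell+3W_1u_\ell^2+u_\ell^3+\mu(W_1+u_\ell)+A_\ell+B_\ell u_\ell .$$
It equals $f$ once $\ell$ is so small that $G_{\le\ell}=0$. By (5),
$$A_{\ell/2}-A_\ell=3W_2\,G_\ell W_3,\qquad B_{\ell/2}-B_\ell=9W_2\,G_\ell W_2+6W_1\,G_\ell W_3 .$$
Substituting $u_{\ell/2}=u_\ell+d_\ell$ gives the identity
$$\begin{aligned}F_{\ell/2}-F_\ell={}&3W_2\,e_\ell+6W_1u_\ell\,(d_\ell+G_\ell W_3)+3W_1d_\ell^2\\&+\big(B_{\ell/2}+\mu+3u_\ell^2+3u_\ell d_\ell+d_\ell^2\big)d_\ell .\end{aligned} \tag{9}$$
By Lemma 1(a,b), (6) and (7), the $\|\cdot\|_\ell$ norms of the four terms are at most constants times
$$\ell^{1/4-\kappa},\qquad\ell^{1/2-3\kappa},\qquad\ell^{1/2-5\kappa},\qquad\ell^{1/2-3\kappa}.$$
All four exponents are positive. Therefore, by Lemma 1(a),
$$\|f-F_\ell\|_\ell\le\sum_{\lambda\le\ell}\|F_{\lambda/2}-F_\lambda\|_\lambda\lesssim1 .$$
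Every term of $F_\ell$ after the first two has norm $O(\ell^{-1/2-\kappa})$. Hence
$$\|f-W_3-3W_2u_\ell\|_\ell\lesssim\ell^{-1/2-\kappa}. \tag{10}$$

*Step 3: closing the bootstrap.* By definition,
$$e_\ell=-G_\ell(f-W_3-3W_2u_\ell)-3\big(G_\ell(u_\ell W_2)-u_\ell\,G_\ell W_2\big).$$
Lemma 1(c,d), together with (6), (8) and (10), gives
$$|e_\ell|_\ell\lesssim\ell^{2-\kappa}\big(\ell^{-1/2-\kappa}+\ell^{1/2-2\kappa}\ell^{-1-\kappa}\big)\lesssim\ell^{3/2-4\kappa}=\ell^{5/4+1/20}.$$
Thus $M(\tau)\lesssim L^{1/20}$, and so $M(\tau)\le\frac12$ if $L_0$ is small. ∎

## 4. The noise bounds

In this section $\tau=1$. Fix a scale $\lambda$. Let $Y$ be one of the five fields below. Each is a homogeneous polynomial in $\theta$, and we assign it an exponent $\nu$.

| $Y$ | $W_1$ | $W_2$ | $W_3$ | $A_\lambda$ | $B_\lambda$ |
|---|---|---|---|---|---|
| $\nu$ | $1/2$ | $1$ | $3/2$ | $1/2$ | $0$ |
| degree in $\theta$ | $1$ | $2$ | $3$ | $6$ | $5$ |

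**Proposition 3.** *There is a random variable $Y^*_\lambda$ such that $\|Y\|_\lambda\le Y^*_\lambda$ for all $\theta\in\Theta$ with $\|\theta\|_*\le4$, and*
$$\|Y^*_\lambda\|_{L^p(\mathbb P)}\lesssim_p\lambda^{-\nu-12\gamma-5/p}\qquad(2\le p<\infty).$$

All diagrams will be estimated with the next lemma. Put
$$\omega_\ell(z)=\ell^{-5}(1+|z|/\ell)^{-10}.$$

**Lemma 4.** *Fix $\beta_0,\dots,\beta_k\ge0$ with $\beta:=2\beta_0+\beta_1+\dots+\beta_k<4$. Then, uniformly in $\ell$, $z$ and $y_1,\dots,y_k\in\mathbb M$,*
$$\int\omega_\ell(z-z')\,|t'|^{-\beta_0/2}\prod_{i=1}^k|z'-y_i|^{-\beta_i}\,dz'\lesssim(\ell+|t|^{1/2})^{-\beta_0}\prod_{i=1}^k(\ell+|z-y_i|)^{-\beta_i}.$$

*Proof.* Apply Hölder's inequality with exponents $\beta/(2\beta_0),\beta/\beta_1,\dots,\beta/\beta_k$. This reduces the claim to a single factor $\rho(z')^{-q}$, where either $\rho(z')=|t'|^{1/2}$ and $q<2$, or $\rho(z')=|z'-y|$ and $q<4$. In both cases
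$$\ell+\rho(z)\le(\ell+\rho(z'))(1+|z-z'|/\ell).$$
So the integral, multiplied by $(\ell+\rho(z))^q$, is at most
$$\int\ell^{-5}(1+|z-z'|/\ell)^{-6}\,(1+\ell/\rho(z'))^{q}\,dz' .$$
Tile $\mathbb M$ by boxes of sides $\ell^2,\ell,\ell,\ell$. The last factor has uniformly bounded average on each box. The sum over boxes is bounded because $6>5$. ∎

**Lemma 5.** *Let $\theta\in\Theta$ satisfy $|\theta(t)|\lesssim t^{-\gamma}$. Let $\psi\in C^1(\mathbb M)$ vanish for large $t$ and satisfy $|\psi|+|D_\lambda\psi|\lesssim\omega_\lambda(\cdot-z_0)$ for some $z_0$. Then*
$$\|\langle Y,\psi\rangle\|_{L^2(\mathbb P)}\lesssim\lambda^{-\nu-12\gamma}.$$

*Proof.* *Step 1: lines and loops.* Let $C(z,z')=\mathbb E[X(z)X(z')]$. For $t\ge t'>0$, this is the integral defining $S(z-z')$, restricted to $y=(s,\cdot)$ with $s<t'$. By the semigroup property, the spatial integral of the modulus of the integrand is at most a constant times
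$$s^{-2\gamma}\,\Gamma(t-t'+2s,x-x')\,\mathbf 1_{t-t'+2s\le4}\lesssim s^{-2\gamma}(s+|z-z'|^2)^{-3/2}.$$
Integrating over $s>0$ and over $s>t'$, respectively, gives
$$|C(z,z')|+|S(z-z')|\lesssim|z-z'|^{-\sigma},\qquad|C(z,z')-S(z-z')|\lesssim(t')^{-\sigma/2}. \tag{11}$$
The first bound also holds for $\mathbb E[X(z)\overline{X(z')}]$.

For $t>0$, $W_n(z)$ is the $n$-th derivative at $\zeta=0$ of $e^{\zeta X(z)-a\zeta^2/2}$. Taking the expectation of a product of such exponentials gives Wick's formula in the following form. Represent each factor $W_n(z)$ or $\overline{W_n(z)}$ by a vertex with $n$ legs. The expectation of the product is a sum over all pairings of the legs, with these weights:

* A line between two vertices $z,w$ contributes their covariance, which is $O(|z-w|^{-\sigma})$.
* A loop at $z$ contributes $C(z,z)-a$ or its conjugate, which is $O(t^{-\sigma/2})$.

We count loops as lines. When Lemma 4 is applied at a vertex, each end of a line at that vertex adds $\sigma$ to $\beta$.

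*Step 2: the fields $W_n$.* For $0\le n\le3$, each graph in $\mathbb E|\langle W_n,\psi\rangle|^2$ has two vertices and $n$ lines. Since $3\sigma<4$, we can integrate both vertices by Lemma 4 at scale $\lambda$. Each line contributes at most $\lambda^{-\sigma}$, so
$$\|\langle W_n,\psi\rangle\|_{L^2(\mathbb P)}\lesssim\lambda^{-n\sigma/2}. \tag{12}$$
This proves the lemma for $Y=W_n$. It uses only the bound on $|\psi|$.

*Step 3: products at one scale.* Let $Q_\ell(z)=2G_\ell(z)S(z)^2$, so that $b=\sum_\ell\int Q_\ell$. We have
$$|G_\ell|\lesssim\ell^{2-2\gamma}\omega_\ell,\qquad|Q_\ell(z)|\lesssim\ell^{-5-10\gamma}e^{-|z|/\ell}. \tag{13}$$
For $\ell\le\lambda$ define
$$Z^{13}_\ell=W_1\,G_\ell W_3,\qquad Z^{22}_\ell=W_2\,G_\ell W_2-Q_\ell W_0,\qquad Z^{23}_\ell=W_2\,G_\ell W_3-3Q_\ell W_1 .$$
Expand $\mathbb E|\langle Z^{mn}_\ell,\psi\rangle|^2$ by Wick's formula. The graphs have vertices $z,w$ with $m$ legs and vertices $z',w'$ with $n$ legs. They are integrated over positive times against
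$$\psi(z)\,G_\ell(z-z')\ \overline{\psi(w)\,G_\ell(w-w')}.$$
Call a line *short* if it joins $z$ to $z'$ or $w$ to $w'$. Since $G_\ell$ is supported in $t\ge\ell^2$, a short line is $O(\ell^{-\sigma})$.

If $m=2$, there are $n(n-1)$ ways to join $z$ and $z'$ by two lines. The subtraction in $Z^{2n}_\ell$ therefore has exactly the effect of replacing the weight $C^2$ of such a double line by $C^2-S^2$. By (11),
$$|C^2-S^2|=|C+S|\,|C-S|\lesssim\ell^{-\sigma}(t')^{-\sigma/2}.$$
This is the bound for one short line and one loop at $z'$. We make this replacement, and do the same for $w,w'$. Now every graph has the following properties:

* It has $m+n\le5$ lines, of which $j\le2$ are short.
* The other lines have at most two ends at each of $z,w$, and at most three ends at each of $z',w'$.

Let $k$ be the number of non-short lines that touch $z'$ or $w'$. Put $N=j+k/2$. Since $j\le2$ and $j+k\le5$, we have $N\le7/2$.

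Bound each short line by $\ell^{-\sigma}$. Integrate $z'$ and then $w'$, using (13) and Lemma 4 at scale $\ell$. Between the two integrations, use $(\ell+|z-w'|)^{-\sigma}\le|z-w'|^{-\sigma}$. The effect is to move the ends at $z'$ to $z$ and those at $w'$ to $w$. Each of the $k$ affected lines now has weight
$$(\ell+\rho)^{-\sigma}\le\ell^{-\sigma/2}\rho^{-\sigma/2},$$
where $\rho$ is $|z-w|$ or, for a loop, the square root of the time of its vertex.

What remains is $\ell^{4-4\gamma-N\sigma}$ times a graph on $z,w$ whose exponents add up to $(m+n-N)\sigma$. At each of its two vertices, $\beta\le2\sigma+\frac32\sigma<4$. Two more applications of Lemma 4, at scale $\lambda$, give
$$\mathbb E|\langle Z_\ell^{mn},\psi\rangle|^2\lesssim\ell^{4-4\gamma}\lambda^{-(m+n)\sigma}(\lambda/\ell)^{7\sigma/2}.$$
The exponent of $\ell$ is $\frac12-18\gamma>0$. Summing over scales,
$$\sum_{\ell\le\lambda}\|\langle Z^{mn}_\ell,\psi\rangle\|_{L^2(\mathbb P)}\lesssim\lambda^{2-2\gamma-(m+n)\sigma/2}\le\lambda^{2-(m+n)/2-12\gamma}. \tag{14}$$

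*Step 4: the counterterm.* Put $R_i=bW_i-\sum_{\ell\le\lambda}Q_\ell W_i$ for $i=0,1$. By (5),
$$A_\lambda=9R_1-3\sum_{\ell\le\lambda}Z^{23}_\ell,\qquad B_\lambda=9R_0-\sum_{\ell\le\lambda}\big(9Z^{22}_\ell+6Z^{13}_\ell\big).$$
We have $\langle R_i,\psi\rangle=\langle W_i,\tilde\psi\rangle$, where
$$\tilde\psi(z)=\psi(z)\sum_{\ell>\lambda}\int Q_\ell+\sum_{\ell\le\lambda}\int Q_\ell(y)\big(\psi(z)-\psi(z+y)\big)\,dy .$$
The mean value theorem gives
$$|\psi(z)-\psi(z+y)|\lesssim(|y|/\lambda)(1+|y|/\lambda)^{11}\omega_\lambda(z-z_0).$$
So by (13),
$$|\tilde\psi(z)|\lesssim\sum_\ell\ell^{-10\gamma}\min(1,\ell/\lambda)\,\omega_\lambda(z-z_0)\lesssim\lambda^{-10\gamma}\omega_\lambda(z-z_0).$$
By (12), $\|\langle R_i,\psi\rangle\|_{L^2(\mathbb P)}\lesssim\lambda^{-i/2-12\gamma}$. Together with (14), this proves the lemma for $A_\lambda$ and $B_\lambda$. ∎

*Proof of Proposition 3.* First fix one $\theta\in\Theta$ with $|\theta(t)|\lesssim t^{-\gamma}$. Let $P=1+\lambda^2(\partial_t-\Delta)$. The operator $P^4$ has the fundamental solution
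$$K(z)=\tfrac16\lambda^{-8}t^3e^{-t/\lambda^2}\Gamma(z).$$
This kernel is $C^1$ and satisfies $|K|+|D_\lambda K|\lesssim\omega_\lambda$. For a test function $\psi$ we have $\langle Y,\psi\rangle=\langle KKY,(P^*)^8\psi\rangle$, and $(P^*)^8$ is a polynomial of degree $16$ in $D_\lambda$. Hölder's inequality therefore gives
$$\|Y\|_\lambda\lesssim\sup_{t\le1}|KKY|\lesssim\lambda^{-5/p}\|KY\|_{L^p([0,1]\times\mathbb T^3)}.$$
Apply hypercontractivity and Lemma 5 to $KY(z_0)=\langle Y,K(z_0-\cdot)\rangle$, and integrate over $z_0$. This gives
$$\big(\mathbb E\|Y\|_\lambda^p\big)^{1/p}\lesssim_p\lambda^{-\nu-12\gamma-5/p}. \tag{15}$$

Now let $\theta\in\Theta$ be arbitrary with $\|\theta\|_*\le4$. The function $s\mapsto\eta(s)\theta(\ell^2s)$ is supported inside $(0,2\pi)$ and has $C^2$ norm $O(\ell^{-\gamma})$. Expand it in a Fourier series, multiply by $\eta(s)$, set $s=t/\ell^2$, and sum over $\ell$. On $(0,4]$ we obtain
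$$\theta=\sum_{i=(\ell,k)}c_i\vartheta_i,\qquad\vartheta_i(t)=\ell^{-2\gamma}\eta(t/\ell^2)e^{\mathrm ikt/\ell^2},\qquad|c_i|\le c_i^*:=\frac{c\,\ell^\gamma}{1+k^2},$$
where $k\in\mathbb Z$ and $c$ is a fixed constant. Neither $\vartheta_i$ nor $c_i^*$ depends on $\theta$. Moreover $\sum_i c_i^*<\infty$ and $|\vartheta_i(t)|\lesssim t^{-\gamma}$.

Write $Y(\theta)=\hat Y(\theta,\dots,\theta)$, with $\hat Y$ symmetric and $d$-linear, $d\le6$. For each $\theta$ only finitely many $\ell$ occur in the expansion, and the corresponding series for $G$ converges in $C_c^\infty(\mathbb M)$. We may therefore expand $\hat Y$ term by term, for every realization of the distribution $\Xi$. This gives
$$\|Y(\theta)\|_\lambda\le Y_\lambda^*:=\sum_{i_1,\dots,i_d}c^*_{i_1}\cdots c^*_{i_d}\,\|\hat Y(\vartheta_{i_1},\dots,\vartheta_{i_d})\|_\lambda .$$
By polarization, $\hat Y(\vartheta_{i_1},\dots,\vartheta_{i_d})$ is a fixed linear combination of the $2^d$ fields $Y(\pm\vartheta_{i_1}\pm\dots\pm\vartheta_{i_d})$. Each of these satisfies (15). Minkowski's inequality completes the proof. ∎

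## 5. Proof of convergence

**The time $T$.** Since $\kappa-12\gamma=1/100$, Proposition 3 and Markov's inequality give
$$\mathbb P\big(Y^*_\lambda>\lambda^{-\nu-\kappa}\big)\lesssim_p\lambda^{p/100-5}.$$
Let $L\le L_0$ be the largest scale such that $Y_\lambda^*\le\lambda^{-\nu-\kappa}$ for all five fields and all $\lambda\le L$. By Borel–Cantelli, $L$ exists almost surely. Summing the last bound over $\lambda\le\ell$ shows that $\mathbb P(L<\ell)\lesssim_q\ell^q$ for every $q$. Hence $T=L^2$ has all negative moments.

By Proposition 2, almost surely
$$|u_{\theta,\mu}|\le1\ \text{ on }[0,T]\times\mathbb T^3\qquad\text{whenever }\|\theta\|_*\le4,\ |\mu-r|\le2 .$$

**The nonlinear part.** Fix $z\in[0,T]\times\mathbb T^3$, and let
$$\mathcal B=\{(\theta,\mu)\in\Theta\times\mathbb C:\ \|\theta\|_*\le3,\ |\mu-r|\le1\}.$$
Take $(\theta,\mu)\in\mathcal B$ and a direction $(\dot\theta,\dot\mu)\in\Theta\times\mathbb C$ with $\|\dot\theta\|_*+|\dot\mu|\le1$. By (P), the function $\zeta\mapsto u_{\theta+\zeta\dot\theta,\,\mu+\zeta\dot\mu}(z)$ is a polynomial. It is bounded by $1$ on the unit disc. By Cauchy's inequality, its derivative at $0$ has modulus at most $1$. Since $\mathcal B$ is convex, any two points of $\mathcal B$ satisfy
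$$\sup_{[0,T]\times\mathbb T^3}|u_{\theta,\mu}-u_{\tilde\theta,\tilde\mu}|\le\|\theta-\tilde\theta\|_*+|\mu-\tilde\mu| . \tag{16}$$

For any cutoff $\chi$ and any $\varepsilon\le1$, scaling gives
$$\|\theta_\varepsilon-1\|_*=\varepsilon^\gamma\|\chi\|_* .$$
Since $\|1\|_*<2$, the point $(\theta_\varepsilon,r)$ lies in $\mathcal B$ for small $\varepsilon$. By (16), $u_{\theta_\varepsilon,r}$ converges uniformly to a continuous function $u_0$ as $\varepsilon\to0$. Applying (16) to two different cutoffs shows that $u_0$ does not depend on $\chi$.

**The linear part.** Extend $X_0$ by zero to $t<0$. Its $k$-th Fourier coefficient is an Ornstein–Uhlenbeck process driven by a Brownian motion. Integration by parts bounds it on $[0,1]$ by twice the maximum modulus of that Brownian motion. Since $\sum_{k\in\mathbb Z^3}(1+|k|^2)^{-2}<\infty$, almost surely $X_0\in C((-\infty,1];H^{-2})$.

The identity $\theta_\varepsilon(t)=-\int_1^2\chi'(s)\mathbf 1_{t>\varepsilon^2s}\,ds$ shows that, for $\theta=\theta_\varepsilon$ and $t\le1$,
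$$X(t)=-\int_1^2\chi'(s)\,e^{\varepsilon^2s\Delta}X_0(t-\varepsilon^2s)\,ds .$$
Since $-\int_1^2\chi'=1$, this converges to $X_0$ in $C([0,1];H^{-2})$ for every $\chi$.

Therefore $\varphi_\varepsilon=X+u_{\theta_\varepsilon,r}\to X_0+u_0$. This proves parts 1 and 2 of the theorem, and the independence of $\chi$, with $r_\varepsilon$ given by (4). ∎

## 6. The form of the counterterm

It remains to obtain the explicit form (2). Let $g_\varepsilon=\chi_0\theta_\varepsilon$. By the semigroup property,
$$a=\int_0^\infty g_\varepsilon(s)^2\,\Gamma(2s,0)\,ds,\qquad b=2\int_{\mathbb R_+^3}J(t,s,s')\prod_{i=1}^5g_\varepsilon(v_i)\,dt\,ds\,ds',$$
where $(v_i)=(t,s,s',t+s,t+s')$ and
$$J=\int_{\mathbb T^3}\Gamma(t,x)\,\Gamma(t+2s,x)\,\Gamma(t+2s',x)\,dx.$$
For bounded times, $\Gamma$ differs from the heat kernel of $\mathbb R^3$ by $O(1)$ on $[-\frac12,\frac12]^3$. Hence $\Gamma(2s,0)=(8\pi s)^{-3/2}+O(1)$, and a Gaussian integration gives
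$$J=J_0+O\big((t+s)^{-3/2}+(t+s')^{-3/2}\big),\qquad J_0=(4\pi)^{-3}\big(3t^2+4t(s+s')+4ss'\big)^{-3/2}.$$
Both error terms are locally integrable, so their contributions converge as $\varepsilon\to0$ by dominated convergence. Scaling then gives
$$a=\varepsilon^{-1}\int_0^\infty(1-\chi(s))^2(8\pi s)^{-3/2}\,ds+\text{const}+o(1).$$

The function $J_0$ is homogeneous of degree $-3$. Use polar coordinates over the triangle $\Sigma=\{t+s+s'=1\}\subset\mathbb R_+^3$, with measure $ds\,ds'$. The contribution of $J_0$ to $b$ is $2\int_\Sigma J_0I_\varepsilon$, where
$$I_\varepsilon=\int_0^\infty\prod_{i=1}^5g_\varepsilon(\rho v_i)\,\frac{d\rho}\rho .$$
Let $v=\min_i v_i$. The product is uniformly bounded, vanishes for $\rho\notin[\varepsilon^2,4]$, and equals $1$ for $2\varepsilon^2/v\le\rho\le1$. Hence $|I_\varepsilon+2\log\varepsilon|\le C_\chi(1+|\log v|)$ for $\varepsilon\le1$. By scaling, $I_\varepsilon+2\log\varepsilon$ does not depend on $\varepsilon$ once $2\varepsilon^2\le v$.

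On $\Sigma$, the function $J_0$ is singular only at two corners, where it grows like the distance to the power $-3/2$. So $J_0(1+|\log v|)$ is integrable. Dominated convergence gives
$$b=-4\log\varepsilon\int_\Sigma J_0+\text{const}+o(1).$$

Thus the constant in (4) has the form (2) up to an error $o(1)$, with $m_2=-36\int_\Sigma J_0$ independent of $\chi$. Dropping the error amounts to taking $\mu=r+o(1)$ in (3). By (16), this does not change the limit. The theorem is proved. ∎
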